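\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\RH}{\mathrm H}
\newcommand{\RL}{\mathrm L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\title{Steklov homogenisation with random overlapping holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
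\begin{abstract}
Girouard, Henrot and Lagac\'e proved that the Steklov spectrum of a domain perforated periodically by equal balls of critical size converges to the spectrum of a problem with dynamical boundary conditions. We show that the holes need not be periodic, equal, separated or even disjoint. For Poisson centres and independent radii, the same limit holds almost surely as soon as the mean surface area of a hole is finite. Without this assumption every eigenvalue tends to zero in probability. We also find the exact range in which random holes of diverging total area give the Neumann spectrum. The shape of the holes matters: for cubes, convergence fails in dimension three and higher. The proofs rest on Poincar\'e and trace inequalities outside at most $d$ balls in $\R^d$, with constants that are uniform through tangencies.
\end{abstract}

\maketitle

\section{\bf Introduction}

Fix a bounded connected open set $\Omega\subset\R^d$, $d\ge2$, with Lipschitz boundary. Its Steklov eigenvalues $0=\sigma_0(\Omega)<\sigma_1(\Omega)\le\cdots$ and its Neumann eigenvalues $0=\mu_0<\mu_1\le\cdots$ are defined by
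\[
\begin{cases}\Delta u=0&\text{in }\Omega,\\ \del_\nu u=\sigma u&\text{on }\del\Omega,\end{cases}
\qquad\text{and}\qquad
\begin{cases}-\Delta f=\mu f&\text{in }\Omega,\\ \del_\nu f=0&\text{on }\del\Omega.\end{cases}
\]
Between these two lies the \emph{dynamical eigenvalue problem}
\begin{equation}\label{eq:dyn}
\begin{cases}-\Delta U=A_d\beta\Sigma U&\text{in }\Omega,\\ \del_\nu U=\Sigma U&\text{on }\del\Omega,\end{cases}
\end{equation}
in which $\beta\ge0$ and $A_d=|\mathbb S^{d-1}|$. We write $0=\Sigma_{0,\beta}<\Sigma_{1,\beta}\le\cdots$ for its eigenvalues. Girouard, Henrot and Lagac\'e \cite{GHL} remove a ball of radius $r_\eps$ from the centre of each cell of the lattice $\eps\Z^d$ contained in $\Omega$. Their main theorem says that if $r_\eps^{d-1}\eps^{-d}\to\beta$, then the $k$-th Steklov eigenvalue of the perforated domain tends to $\Sigma_{k,\beta}$. They also show that $A_d\beta\Sigma_{k,\beta}\to\mu_k$ as $\beta\to\infty$.

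In that theorem, and in the later versions recalled in Section \ref{sec:discussion}, each hole sits well inside a cell of its own. The purpose of this paper is to remove that hypothesis.

\subsection{Holes placed at random: heuristics}
Throw about $N$ balls of radius $r$ independently into $\Omega$ and put $\beta=Nr^{d-1}$. The expected number of clusters of $j$ balls is of order
\[
N(Nr^d)^{j-1}=\beta^jr^{j-d}.
\]
For fixed $\beta$, clusters of fewer than $d$ balls are therefore plentiful, and for $d\ge3$ many pairs of holes are almost tangent. Clusters carry a negligible part of the boundary area, but they cannot be ignored, since a single pocket which is badly connected to the rest of the domain produces an eigenvalue close to zero.

It takes $d+1$ balls to enclose a cavity, and $j=d+1$ is the first value for which the count above tends to zero. This suggests that homogenisation survives exactly when $\beta^{d+1}r\to0$. To prove this one must show that $d$ balls cannot trap an eigenfunction, whatever their position. When the radii vary, one must also handle clusters nested inside each other through an unbounded number of scales.

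\subsection{The random homogenisation process}
Balls are open, and $2B$ is the ball concentric with $B$ of twice the radius. To \emph{perforate} $\Omega$ by a family of balls is to remove the closure of each member $B$ such that $2B\subset\Omega$.

Let $\{z_i\}$ be a Poisson process of unit intensity in $\R^d$. Mark its points with independent copies $\rho_i$ of a positive random variable $\rho$. Let $\Omega^\eps$ be the result of perforating $\Omega$ by the balls
\[
B\big(\eps z_i,\ \eps^{\frac d{d-1}}\rho_i\big).
\]
The first main result covers every law of $\rho$.

\begin{theorem}\label{thm:critical}
Let $\beta=\E\rho^{d-1}\in(0,\infty]$.
\begin{enumerate}
\item[(i)] If $\beta<\infty$, then almost surely
\[
\lim_{\eps\to0}\sigma_k(\Omega^\eps)=\Sigma_{k,\beta}\qquad\text{for every }k.
\]
\item[(ii)] If $\beta=\infty$, then $\sigma_k(\Omega^\eps)\to0$ in probability for every $k$.
\end{enumerate}
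\end{theorem}

\begin{remark}
The limit in {\rm(i)} is taken over all real $\eps$, including the values at which holes are tangent. The eigenvalues are then understood variationally, see \eqref{eq:minmax}. Along any given sequence $\eps_n\to0$ the eigenfunctions also converge almost surely, in the strong sense of Theorem \ref{thm:det} below.
\end{remark}

\subsection{The Neumann limit and a deterministic criterion}
The second main result allows the total area of the holes to diverge. Let $\xi_n$ be a finite measure on $(0,R_n]$, where $R_n\to0$, and put $\beta_n=\int r^{d-1}\de\xi_n$. Let $\Omega_n$ be the result of perforating $\Omega$ by the balls $B(x_i,r_i)$, where $\{(x_i,r_i)\}$ is a Poisson process of intensity $\mathrm dx\otimes\xi_n$.

\begin{theorem}\label{thm:range}
Assume that $\beta_n^{d+1}R_n\to0$. Then for every $k$, in probability,
\[
\sigma_k(\Omega_n)\to\Sigma_{k,\beta}\quad\text{if }\beta_n\to\beta\in[0,\infty),
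\qquad
A_d\beta_n\sigma_k(\Omega_n)\to\mu_k\quad\text{if }\beta_n\to\infty.
\]
The assumption is sharp. If all radii equal $R_n$, if $\beta_nR_n$ is bounded, and if $\beta_n^{d+1}R_n\not\to0$, then $\limsup_n\Prob(\sigma_1(\Omega_n)=0)>0$.
\end{theorem}

Both convergence results come from a deterministic statement. Let $\CB$ be a finite family of distinct balls $B_i=B(x_i,r_i)$, with largest radius $R$, and put $\Omega_\CB=\Omega\setminus\bigcup_i\overline{B_i}$. A \emph{neighbour} of $B_i$ is another ball $B_l\in\CB$ such that $r_l\ge r_i$ and $\del B_l$ meets $2B_i$.

\begin{defi}\label{def:adm}
Fix $\alpha\in(0,1/3]$ and an integer $m\ge1$. For $b\ge1$, the family $\CB$ is \emph{$b$-admissible} if the following conditions hold.
\begin{enumerate}
\item[(A0)] Every $2B_i$ is contained in $\Omega$, and $bR^\alpha\le1$.
\item[(A1)] Every ball has at most $d-1$ neighbours.
\item[(A2)] For every $i$ there is a unit vector $e_i$ such that $e_i\cdot(x_i-x_l)\ge r_i^{1-\alpha}|x_i-x_l|$ for all neighbours $B_l$ of $B_i$.
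\item[(A3)] For every ball of radius $s\le1$ in $\R^d$, one can discard at most $m$ of the spheres $\del B_i$ which meet it so that the others satisfy $\sum r_i^{d-1}\le b\,s^{d-1+2\alpha}$.
\end{enumerate}
\end{defi}

A ball may overlap its neighbours or be tangent to them, and there is no bound on the ratios of the radii. Condition (A2) is automatic for a ball with at most one neighbour, so it follows from (A1) when $d=2$. The eigenvalues $\lambda_k(\gamma)$ of a measure $\gamma$ are recalled in Section \ref{sec:measure}.

\begin{theorem}\label{thm:det}
Let $\CB_n$ be $b_n$-admissible families, with the same $\alpha$ and $m$, whose largest radii tend to $0$. Put $\Omega_n=\Omega_{\CB_n}$. Suppose that the measures $\gamma_n=b_n^{-1}\,\mathrm dA|_{\del\Omega_n}$ converge weakly on $\overline\Omega$ to a measure $\gamma\ne0$. Then
\[
b_n\sigma_k(\Omega_n)\to\lambda_k(\gamma)\qquad\text{for every }k.
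\]
Suppose in addition that the sets $\Omega_n$ are Lipschitz, and let $u_0^n,u_1^n,\dots$ be Steklov eigenfunctions which are orthonormal in $\RL^2(\gamma_n)$. Then every subsequence has a further subsequence along which
\[
\int_{\Omega_n}|\nabla(u_k^n-U_k)|^2\de x+\int(u_k^n-U_k)^2\de\gamma_n\to0\qquad\text{for every }k,
\]
where the $U_k$ are orthonormal eigenfunctions associated with the $\lambda_k(\gamma)$.
\end{theorem}

\begin{remark}
The periodic holes of \cite{GHL} have no neighbours for small $\eps$, and they satisfy {\rm(A3)} with $m=1$ and a constant $b$. They are thus a special case of Theorem \ref{thm:det}. The number $d-1$ in {\rm(A1)} cannot be replaced by $d$, as the cavity constructed in Section \ref{sec:large} shows.
\end{remark}

For separated holes, the limit depends on the shape of the holes only through their area \cite{KT}. This is no longer true for random holes.

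\begin{prop}\label{prop:cubes}
In the definition of $\Omega^\eps$, replace the balls by axis-parallel cubes with centres $\eps z_i$ and side $\eps^{d/(d-1)}$. If $d\ge4$, then $\sigma_k(\Omega^\eps)\to0$ in probability for every $k$. If $d=3$, then $\liminf_{\eps\to0}\Prob(\sigma_k(\Omega^\eps)\le\eta)>0$ for every $k$ and every $\eta>0$.
\end{prop}

\subsection{Discussion}\label{sec:discussion}
The theorem of \cite{GHL} has been extended in several directions. Girouard and Lagac\'e \cite{GL} perforate a closed manifold around a maximal $\eps$-separated set. Girouard, Karpukhin and Lagac\'e \cite{GKL} reach weighted Neumann problems using periodic centres and variable radii, by means of a continuity theorem for the eigenvalues of measures considered by Kokarev \cite{Kok}. We use their framework. Khrabustovskyi and Taskinen \cite{KT} prove operator norm estimates for non-periodic holes of general shape, each at a secure distance from the boundary of its own convex cell. Huang and Venkatraman \cite{HV} obtain optimal rates and higher order terms for maximally separated centres. In all these works the holes are far apart, and functions extend across them with uniformly bounded energy. To our knowledge, no earlier result on this problem allows independent centres, even with equal radii.

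The model in Theorem \ref{thm:critical} is taken, with a different scaling, from Giunti, H\"ofer and Vel\'azquez \cite{GHV}. They treat the Dirichlet problem under the minimal condition $\E\rho^{d-2}<\infty$, by showing that clusters have negligible capacity. Proposition \ref{prop:cubes} shows that smallness of the clusters is not enough for the Steklov spectrum. Extension operators across nearly touching balls were constructed by Heida \cite{Heida} and by Bonhomme, Duerinckx and Gloria \cite{BDG}, at the price of a loss of integrability. Here there is no room for such a loss, because quadratic cusps are borderline for the trace inequality, see Nazarov and Taskinen \cite{NT}. Instead of extending functions, we modify them near the holes.

Unlike \cite{KT,HV}, we prove no rate of convergence for the eigenvalues. As in \cite{GHL}, holes close to $\del\Omega$ are left out, although the margin here is only the radius of the hole. We also do not study the largest component of $\Omega_n$ beyond the threshold of Theorem \ref{thm:range}.

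\subsection{Outline of the proof and of the paper}
Section \ref{sec:notation} fixes the notation and states the standard tools.

Section \ref{sec:cluster} concerns a single cluster. The centres of $d$ balls lie in a hyperplane. On either side of it, the complement of the balls is convex for the hyperbolic metric of the half-space. This gives Poincar\'e and trace inequalities whose constants do not deteriorate when the balls touch.

In Section \ref{sec:det} we fill in the holes one at a time, from the smallest to the largest. Each step may increase the local energy by a constant factor. A weighted form of the Poincar\'e inequality shows that these losses do not accumulate, and Theorem \ref{thm:det} follows.

In Section \ref{sec:random} we prove that Poisson families are admissible, simultaneously for a whole interval of values of $\eps$. We then deduce Theorems \ref{thm:critical} and \ref{thm:range}, and prove Proposition \ref{prop:cubes}.

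The letters $c$ and $C$ denote positive constants which may vary from one occurrence to the next.

\section{\bf Notation and standard tools}\label{sec:notation}

All functions are real valued. We write $\CD(u;Y)=\int_Y|\nabla u|^2\de x$, and $u_Y$ for the mean of $u$ over $Y$. The $(d-1)$-dimensional Hausdorff measure is $\mathrm dA$. We often use that the part of a sphere inside a ball of radius $s$ has area at most $A_ds^{d-1}$.

\subsection{The Steklov problem on a perforated set}
For a perforated set $\Omega'\subset\Omega$ we put
\begin{equation}\label{eq:minmax}
\sigma_k(\Omega')=\inf_E\ \max_{u\in E\setminus\{0\}}\frac{\CD(u;\Omega')}{\int_{\del\Omega'}u^2\de A}.
\end{equation}
Here $E$ runs over the $(k+1)$-dimensional subspaces of $\Lip(\overline\Omega)$ on which the denominator is positive definite. If $\Omega'$ is Lipschitz, these are the usual Steklov eigenvalues. For each fixed $\eps$ or $n$, our random spheres almost surely meet transversally by Sard's theorem, and the perforated set is then Lipschitz.

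\subsection{Eigenvalues of a measure}\label{sec:measure}
For a Borel measure $\gamma$ on $\R^d$, let
\[
[\gamma]=\sup_{x\in\R^d,\,s>0}s^{1-d}\gamma(B(x,s)).
\]
The Meyers--Ziemer inequality \cite{MZ} states that every compactly supported Lipschitz function satisfies
\begin{equation}\label{eq:MZ}
\int|f|\de\gamma\le C_d\,[\gamma]\int_{\R^d}|\nabla f|\de x.
\end{equation}
Applied to $f^2$, it gives
\begin{equation}\label{eq:MZ2}
\int f^2\de\gamma\le C[\gamma]\,\|f\|_{\RL^2(\R^d)}\|\nabla f\|_{\RL^2(\R^d)}.
\end{equation}
Hence, if $\gamma$ is carried by $\overline\Omega$, there is a trace map $\RH^1(\Omega)\to\RL^2(\gamma)$ of norm at most $C_\Omega[\gamma]^{1/2}$. The next lemma is a simple case of the continuity theory of \cite{GKL}.

\begin{lemma}\label{lem:measure}
Let $\gamma_n\to\gamma$ weakly on $\overline\Omega$, with $[\gamma_n]$ bounded. If $f_n\to f$ weakly in $\RH^1(\Omega)$, then $\int f_n^2\de\gamma_n\to\int f^2\de\gamma$.
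\end{lemma}
\begin{proof}
We have $[\gamma]\le\liminf[\gamma_n]$. Apply a bounded extension operator to $\RH^1(\R^d)$, and let $f_n^\eta$ and $f^\eta$ be the mollifications at scale $\eta$. By \eqref{eq:MZ2}, both $\int(f_n-f_n^\eta)^2\de\gamma_n$ and $\int(f-f^\eta)^2\de\gamma$ are at most $C\eta$. For fixed $\eta$, we have $f_n^\eta\to f^\eta$ uniformly on $\overline\Omega$. Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

In particular the trace map is compact. If $\gamma\neq0$ and $[\gamma]<\infty$, the Rayleigh quotient $\CD(U;\Omega)/\int U^2\de\gamma$ therefore has a discrete sequence of eigenvalues
\[
0=\lambda_0(\gamma)<\lambda_1(\gamma)\le\cdots\nearrow\infty,
\]
given by the min--max principle over $\RH^1(\Omega)$ or over $\Lip(\overline\Omega)$. For $\gamma=\mathrm dA|_{\del\Omega}+A_d\beta\,\mathrm dx|_\Omega$ they are the eigenvalues $\Sigma_{k,\beta}$ of \eqref{eq:dyn}. For $\gamma=\mathrm dx|_\Omega$ they are the $\mu_k$.

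\subsection{Poisson processes}
Let $\Pi$ be a Poisson process with finite intensity $\Xi$. The Mecke formula \cite[Chapter 4]{LP} states that for $F\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum F\big(p_1,\dots,p_q;\Pi\setminus\{p_1,\dots,p_q\}\big)=\int\E F(p_1,\dots,p_q;\Pi)\de\Xi^{\otimes q},
\end{equation}
where the sum is over ordered $q$-tuples of distinct points of $\Pi$. In particular $\sum_{p\in\Pi}f(p)$ has mean $\int f\de\Xi$ and variance $\int f^2\de\Xi$.

\section{\bf Inequalities outside a cluster of balls}\label{sec:cluster}

In this section the constants depend only on $d$. Write $x=(y,t)\in\R^{d-1}\times\R$, and let $H=\{t=0\}$ and $\R^d_+=\{t>0\}$. The classical lifting
\[
\Phi(y,t)=(y,|y|^2+t^2)
\]
is a diffeomorphism from $\R^d_+$ onto the convex region above a paraboloid, with Jacobian $2t$. We call $P\subset\R^d_+$ \emph{h-convex} if $\Phi(P)$ is convex. This is convexity for the hyperbolic metric, and it is preserved by intersections. The intersection of $\R^d_+$ with a ball centred on $H$, or with the complement of such a ball, is h-convex, because the constraint is affine in $\Phi(x)$. So is $Q\times(a,\infty)$ for convex $Q$ and $a\ge0$, because $t^2$ is a concave function of $\Phi(x)$.

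\subsection{Weighted Poincar\'e inequalities}
A \emph{weight} is a bounded Borel function $W\ge1$. For a bounded Borel set $P$, put
\[
\Lambda(W,P)=\sup_{\mathcal C}\int_{\mathcal C\cap P}W\de\ell,
\]
where $\mathcal C$ runs over all circles and straight lines, and $\mathrm d\ell$ is arc length. Note that $\Lambda(1,P)\le2\pi\diam P$. As in the classical treatments of convex domains, for instance \cite{PW}, the first lemma is proved by reduction to one dimension.

\begin{lemma}\label{lem:hconvex}
Let $P$ be bounded and h-convex, with $|P|>0$. For every weight $W$ and every Lipschitz function $u$ on $\R^d$,
\begin{equation}\label{eq:poincare}
\int_PW|u-u_P|^2\de x\le C\Lambda(W,P)^2\int_P\frac{|\nabla u|^2}{W}\de x.
\end{equation}
\end{lemma}
\begin{proof}
By mollification we may assume that $u$ is smooth. Write $\Lambda=\Lambda(W,P)$ and $f=|\nabla u|^2/W$.

Let $L$ be a straight line with unit speed parameter $\tau$, meeting $\Phi(P)$ in an interval of length $T>0$. Let $I=P\cap\Phi^{-1}(L)$, and consider on $I$ the measure $\mathrm d\omega=\mathrm d\tau/(2t)$. If $L$ is vertical, then $I$ is a vertical segment and $\mathrm d\omega=\mathrm d\ell$. Otherwise $y=y_0+\zeta e$ along $I$, with $|e|=1$ and $\zeta$ proportional to $\tau$, and $t^2=\varrho^2-(\zeta-\zeta_0)^2$ for some constants $\varrho$ and $\zeta_0$. Then $I$ is a circular arc and $\mathrm d\ell=\varrho\,\mathrm d\zeta/t$. In both cases $\omega$ is a constant multiple of arc length. By the Cauchy--Schwarz inequality,
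\begin{equation}\label{eq:osc}
\big(\operatorname{osc}_Iu\big)^2\int_IW\de\omega\le\int_IW\de\ell\int_If\de\ell\int_IW\de\omega\le\Lambda^2\int_If\de\omega.
\end{equation}

Let $t_*=\sup_It$. Since $t^2$ is a positive concave function of $\tau$, we have $t^2\ge t_*^2\,\delta(\tau)/T$, where $\delta(\tau)$ is the distance from $\tau$ to the ends of the interval. Hence $\omega(I)\le2T/t_*$, and so $\mathrm d\omega\ge\mathrm d\tau/(2t_*)\ge\omega(I)\,\mathrm d\tau/(4T)$. It follows that for every $\tau$,
\[
\int_I|\tau-\tau'|^{d-1}\de\omega(x')\ge c\,T^{d-1}\omega(I).
\]
Together with \eqref{eq:osc}, this gives
\begin{equation}\label{eq:online}
\begin{aligned}
\iint_{I\times I}W(x)|u(x)-u(x')|^2|\tau-\tau'|^{d-1}\de\omega\de\omega
&\le\Lambda^2T^{d-1}\omega(I)\int_If\de\omega\\
&\le C\Lambda^2\iint_{I\times I}f(x)|\tau-\tau'|^{d-1}\de\omega\de\omega.
\end{aligned}
\end{equation}

The Blaschke--Petkantschin formula \cite[Section 7.2]{SW} writes Lebesgue measure on pairs of points as $|\tau-\tau'|^{d-1}\,\mathrm d\tau\,\mathrm d\tau'\,\mathrm dL$, where $\mathrm dL$ is the invariant measure on lines. We apply it in $\Phi(P)$. Since $\Phi$ has Jacobian $2t$, we obtain for all $F\ge0$
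\[
\iint_{P\times P}F(x,x')\de x\de x'=\int\Big(\iint_{I\times I}F(x,x')|\tau-\tau'|^{d-1}\de\omega\de\omega\Big)\mathrm dL.
\]
Integrating \eqref{eq:online} over $L$ thus yields
\[
\iint_{P\times P}W(x)|u(x)-u(x')|^2\de x\de x'\le C\Lambda^2|P|\int_Pf\de x.
\]
By Jensen's inequality, the left side is at least $|P|\int_PW|u-u_P|^2\de x$.
\end{proof}

\begin{lemma}\label{lem:shell}
Inequality \eqref{eq:poincare} also holds when $P$ has positive measure and is obtained from a shell $\{a\le|x-x_0|<a'\}$ by removing at most $d-1$ arbitrary balls.
\end{lemma}
\begin{proof}
The centres of the removed balls lie in an affine subspace of dimension $d-2$. We can therefore choose orthonormal coordinates with origin $x_0$ in which all these centres have the same last two coordinates $(p,0)$, with $p\ge0$. Then $P$ is symmetric in $H$ and $P\cap\R^d_+$ is h-convex.

Adding to $W$ its reflection at most doubles $\Lambda=\Lambda(W,P)$, so we may assume that $W$ is even. The two integrals in \eqref{eq:poincare} then split into the contributions of the even and odd parts of $u$. Lemma \ref{lem:hconvex} handles the even part.

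Let $u$ be odd, so that $u_P=0$. Consider a circle $\phi\mapsto(x',\varrho\cos\phi,\varrho\sin\phi)$, with $x'\in\R^{d-2}$ fixed. Along it $|x|$ is constant, and the distance to each centre is a non-increasing function of $\cos\phi$. Its intersection $I$ with $P$ is therefore empty, or an arc containing the point $\phi=\pi$, where $u$ vanishes. Thus
\[
\int_IWu^2\de\ell\le\Lambda\sup_Iu^2\le\Lambda^2\int_I\frac{|\nabla u|^2}W\de\ell.
\]
It remains to integrate in $x'$ and $\varrho$.
\end{proof}

\subsection{Trace inequalities}

\begin{lemma}\label{lem:trace}
Let $X$ be the complement in $\R^d$ of at most $d$ distinct balls $B(x_i,r_i)$, with $x_i\in H$ and $r_i\le1$. Let $w$ be a Lipschitz function with compact support in $\{|t|\le1\}$. Then for every measure $\gamma$ carried by $X$,
\[
\int w^2\de\gamma\le C[\gamma]\,\CD(w;X).
\]
\end{lemma}
\begin{proof}
Write $x_i=(y_i,0)$ and define $h\ge0$ by $h(y)^2=\max_i(r_i^2-|y-y_i|^2)_+$. The function $h^2$ is $2$-Lipschitz. The set $P=X\cap\R^d_+=\{t>0,\ t\ge h(y)\}$ is h-convex, and $\Gamma=\del X\cap\R^d_+$ is the graph of $h$ over $\{h>0\}$. On the $i$-th sphere the unit normal satisfies $|\nu_d|=t/r_i\ge t$. Integration along vertical lines gives
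\begin{equation}\label{eq:vertical}
\int_Pw^2\de x\le\CD(w;P),\qquad\int_\Gamma w^2|\nu_d|\de A=\int_{\{h>0\}}w(y,h(y))^2\de y\le\CD(w;P).
\end{equation}
The main task is to bound $\int_\Gamma w^2|\nu_j|\de A$ for $j<d$.

\smallskip
\noindent\textbf{Step 1}: Dyadic averages.
Consider the dyadic cubes $Q\subset\R^{d-1}$, of side $s=s(Q)\le1$ and centre $y_Q$, for which $\widehat\Gamma_Q=\Gamma\cap(Q\times(0,s])$ is not empty. Put
\begin{align*}
\Gamma_Q&=\Gamma\cap\big(Q\times(s/2,s]\big),& G_Q&=\{y\in Q:h(y)\le2s\},\\
F_Q&=G_Q\times(2s,4s),& P_Q&=P\cap\big(Q\times(s/2,\infty)\big)\cap B\big((y_Q,0),5\sqrt d\,s\big).
\end{align*}
We have $|G_Q|>0$ since $h$ is continuous. Let $w_Q$ be the mean of $w$ over $F_Q$. It vanishes if $s=1$. The sets $P_Q$ are h-convex, have diameter at most $Cs$, and have bounded overlap. Moreover $P_Q$ contains $P\cap(Q\times(s/2,4s))$.

If $s<1$, let $Q^+$ be the parent of $Q$. Both $F_Q$ and $F_{Q^+}$ lie in $P_{Q^+}$, and $|F_{Q^+}|\ge|F_Q|=2s|G_Q|$. Lemma \ref{lem:hconvex} on $P_{Q^+}$, with $W=1$, gives
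\begin{equation}\label{eq:parent}
\frac{|G_Q|}s\,|w_Q-w_{Q^+}|^2\le C\,\CD(w;P_{Q^+}).
\end{equation}
If $(y,h(y))\in\Gamma_Q$, then
\[
|w(y,h(y))-w_Q|^2\le8s\int_{h(y)}^{4s}|\del_tw|^2\de t+\frac1s\int_{2s}^{4s}|w-w_Q|^2\de t.
\]
On $\Gamma_Q$ we have $\mathrm dA\le2\,\mathrm dy/s$. Lemma \ref{lem:hconvex} also gives
\[
\int_{F_Q}|w-w_Q|^2\de x\le\int_{P_Q}|w-w_{P_Q}|^2\de x\le Cs^2\CD(w;P_Q).
\]
Therefore
\begin{equation}\label{eq:local}
\int_{\Gamma_Q}|w-w_Q|^2\de A\le C\,\CD(w;P_Q).
\end{equation}

\noindent\textbf{Step 2}: The horizontal directions.
Fix $j<d$. Let $Z\subset\R^{d-2}$ be the projection of $\{y\in Q:h(y)\le s\}$ along the $j$-th axis, with $|Z|=1$ if $d=2$. If $h(y)\le s$ and $|y'-y|\le s^2$, then $h(y')^2\le3s^2$. Since $s^2\le s$, each line over $Z$ meets $G_Q$ in a set of length at least $s^2$. Hence $|G_Q|\ge s^2|Z|$. A line meets $\Gamma$ in at most $2d$ points, so the area formula gives
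\begin{equation}\label{eq:mass}
\int_{\widehat\Gamma_Q}\Big(\frac st\Big)^{1/2}|\nu_j|\de A\le2d\,|Z|\int_0^s\Big(\frac st\Big)^{1/2}\de t=4ds|Z|\le4d\,\frac{|G_Q|}s.
\end{equation}

Each $x=(y,t)\in\Gamma$ belongs to exactly one $\Gamma_{Q_0}$. The cubes $Q$ with $x\in\widehat\Gamma_Q$ are $Q_0$ and its ancestors, and the sum of $(t/s(Q))^{1/2}$ over them is bounded. Telescoping and the Cauchy--Schwarz inequality give
\[
w(x)^2\le2|w(x)-w_{Q_0}|^2+C\sum_{Q:\ x\in\widehat\Gamma_Q,\ s(Q)<1}\Big(\frac{s(Q)}t\Big)^{1/2}|w_Q-w_{Q^+}|^2.
\]
Integrate against $|\nu_j|\,\mathrm dA$ and use \eqref{eq:local}, \eqref{eq:mass} and \eqref{eq:parent}. This yields
\[
\int_\Gamma w^2|\nu_j|\de A\le C\sum_Q\CD(w;P_Q)\le C\,\CD(w;P).
\]
We have $\sum_{j\le d}|\nu_j|\ge1$, and the lower half-space is treated in the same way. With \eqref{eq:vertical} we obtain
\begin{equation}\label{eq:bdrytrace}
\int_{\del X}w^2\de A+\int_Xw^2\de x\le C\,\CD(w;X).
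\end{equation}

\noindent\textbf{Step 3}: General measures.
Let $g(x)=\min_i(|x-x_i|-r_i)$ and $\eta_\delta=\min\{1,(1+g/\delta)_+\}$. Then $\eta_\delta=1$ on $X$ and $\eta_\delta\to\one_X$ as $\delta\to0$. The gradient of $\eta_\delta$ is bounded by $1/\delta$ and vanishes almost everywhere outside $\{-\delta<g<0\}$. Polar coordinates about each centre then show that $\limsup_{\delta\to0}\int w^2|\nabla\eta_\delta|\de x\le\int_{\del X}w^2\de A$. Applying \eqref{eq:MZ} to $w^2\eta_\delta$ and letting $\delta\to0$ gives
\[
\int w^2\de\gamma\le C[\gamma]\Big(2\int_X|w||\nabla w|\de x+\int_{\del X}w^2\de A\Big),
\]
and \eqref{eq:bdrytrace} concludes the proof.
\end{proof}

An inversion removes the dependence on the radii.

\begin{lemma}\label{lem:inversion}
Let $X$ be the complement of at most $d$ distinct balls. Suppose that $B(p,\theta r)\subset X$, where $r>0$ and $0<\theta\le1$. Let $w$ be a Lipschitz function supported in $S=\{4r\le|x-p|\le12r\}$. Then for every measure $\gamma$ carried by $X$,
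\[
\int w^2\de\gamma\le C[\gamma]\,\frac r\theta\,\CD(w;X).
\]
\end{lemma}
\begin{proof}
We may assume that $p=0$ and that $\gamma$ is carried by $X\cap S$. The inversion $\iota(x)=\theta r\,x/(2|x|^2)$ maps $S$ into $B(0,1/2)$, and it maps the balls to balls contained in $B(0,1/2)$. The centres of the new balls lie in a hyperplane, and $\iota(S)$ is within distance $1$ of it. Hence Lemma \ref{lem:trace} applies to $w\circ\iota^{-1}$ and $\iota_*\gamma$. On $S$, the map $\iota$ multiplies distances by a factor comparable to $\theta/r$. Therefore $[\iota_*\gamma]\le C(r/\theta)^{d-1}[\gamma]$, and the Dirichlet energy is multiplied by at most $C(\theta/r)^{d-2}$.
\end{proof}

\section{\bf Homogenisation for admissible families}\label{sec:det}

Let $\CB=\{B_1,\dots,B_N\}$ be $b$-admissible, numbered so that $R=r_1\ge\dots\ge r_N$. Until Section \ref{sec:spectral}, the constants depend only on $d$, $\alpha$ and $m$. Put $\kappa=\alpha/d$ and $F=\bigcup_i2B_i$. Define
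\[
r(x)=\min\{r_l:x\in2B_l\}\quad\text{on }F,\qquad W_i(x)=\Big(\frac{r_i}{r(x)}\Big)^{\kappa/2}\quad\text{on }2B_i.
\]
The weight $W_i$ is large near the holes which are much smaller than $B_i$.

\subsection{Sparseness of the holes}

\begin{lemma}\label{lem:sparse}
Let $K\ge20$ and suppose that $K^dR^\kappa<1$. The following hold, with constants independent of $K$.
\begin{enumerate}
\item[(a)] For all $x\in\R^d$, $t>0$ and $a>0$,
\[
\sum_{i:\ |x-x_i|\le4r_i,\ r_i\ge t}\Big(\frac t{r_i}\Big)^a\le C_a,\qquad\sum_{i:\ x\in2B_i}r_i^a\le C_aR^a.
\]
\item[(b)] $\Lambda(W_i,2B_i)\le Cr_i$.
\item[(c)] If $i_0<\dots<i_m$ and $2B_{i_j}$ meets $2B_{i_{j+1}}$ for each $j<m$, then $r_{i_m}/r_{i_0}\le(4m+1)/K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $0<t\le R$ and $s=t(R/t)^\kappa\in[t,R]$. We have $Ks\le1$, $bs^\alpha\le1$ and $(1-\kappa)(d-1+\alpha)\ge d-1$. Hence
\[
b(Ks)^{d-1+2\alpha}\le K^ds^{d-1+\alpha}\le K^dR^\kappa t^{d-1}<t^{d-1}.
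\]
By (A3), it follows that
\begin{equation}\label{eq:sparse}
\text{a ball of radius $Kt(R/t)^\kappa$ meets at most $m$ spheres $\del B_l$ with $r_l\ge t$.}
\end{equation}
In particular, for any $x$ and $t$, at most $m$ indices satisfy $t\le r_i\le2t$ and $|x-x_i|\le4r_i$. Summing over dyadic ranges of radii gives (a). The $m+1$ spheres in (c) lie within distance $(4m+1)r_{i_0}$ of $x_{i_0}$, so (c) follows from \eqref{eq:sparse} with $t=r_{i_m}$.

For (b), note that a circle or a line meets $2B_i$ in an arc of length at most $4\pi r_i$. Given $t\le r_i$, cut this arc into at most $Cr_i/s$ pieces of length at most $s=t(r_i/t)^\kappa$. By \eqref{eq:sparse}, each piece meets at most $m$ of the balls $2B_l$ with $t\le r_l\le2t$. Each of these covers a length at most $8\pi t$. So the part of the arc where $t\le r(x)\le2t$ has length at most $Cr_i(t/r_i)^\kappa$, and $W_i\le(r_i/t)^{\kappa/2}$ on it. Now sum over $t=2^{-j}r_i$, $j\ge0$.
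\end{proof}

\subsection{Filling the holes}
The next proposition takes the place of the harmonic extension used in \cite{GHL}.

\begin{prop}\label{prop:fill}
There is $R_0=R_0(d,\alpha,m)>0$ such that, if $R\le R_0$, there is a linear map $J:\Lip(\overline\Omega)\to\Lip(\overline\Omega)$ with $Ju=u$ outside $F$ and
\[
\CD(Ju;\Omega)\le C\,\CD(u;\Omega_\CB),\qquad\int_{\del\Omega_\CB}(u-Ju)^2\de A\le CR^\alpha\,\CD(u;\Omega_\CB).
\]
\end{prop}
\begin{proof}
The number $K\ge20$ is chosen in Step 2, and $R_0$ is then taken so that $K^dR_0^\kappa<1$.

\smallskip
\noindent\textbf{Step 1}: Construction.
Put $X_i=\R^d\setminus\bigcup_{l\le i}B_l$ and $P_i=X_i\cap2B_i$. Let $Y_i$ be the complement of the union of $B_i$ and of its neighbours of index $l<i$. If $P_i\ne\varnothing$, no ball $B_l$ with $l<i$ contains $2B_i$, so each one which meets $2B_i$ is a neighbour. In that case $P_i=Y_i\cap2B_i$. By (A1), this is a shell with at most $d-1$ balls removed.

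Let $\chi_i(x)=\min\{1,(|x-x_i|/r_i-1)_+\}$, which is $0$ on $B_i$ and $1$ outside $2B_i$. Starting from $u_N=u$, define
\[
u_{i-1}=c_i+\chi_i(u_i-c_i),\qquad w_i=u_i-u_{i-1},\qquad g_i=r_i^{-1}|u_i-c_i|\,\one_{P_i},
\]
where $c_i$ is the mean of $u_i$ over $P_i$, and $c_i=0$ if $|P_i|=0$. Set $Ju=u_0$. Each $w_i$ vanishes outside $2B_i$, and $u-Ju=\sum_iw_i$.

The function $u_{i-1}$ is constant on $B_i$. So, almost everywhere in $\Omega$,
\[
|\nabla u_{i-1}|\one_{X_{i-1}}\le|\nabla u_i|\one_{X_i}+g_i.
\]
By induction, for $0\le i\le N$,
\begin{equation}\label{eq:G}
|\nabla u_i|\one_{X_i}\le|\nabla u|\one_{X_N}+\sum_{l>i}g_l\le G:=|\nabla u|\one_{X_N}+\sum_{l=1}^Ng_l.
\end{equation}

\noindent\textbf{Step 2}: The energy.
We claim that
\begin{equation}\label{eq:Gbound}
\int_\Omega G^2\de x\le C\,\CD(u;\Omega_\CB).
\end{equation}
By \eqref{eq:G} with $i=0$, this implies the first estimate of the proposition.

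Lemma \ref{lem:sparse}(a) with $t=r(x)$ shows that $\sum_{l:\,x\in2B_l}W_l(x)^{-1}\le C$. Hence, for any set of indices,
\begin{equation}\label{eq:CS}
\Big(\sum g_l\Big)^2\le C\sum W_lg_l^2.
\end{equation}
Put
\[
p_i=\int_{2B_i}W_ig_i^2\de x,\qquad q_i=\int_{2B_i\cap X_N}\frac{|\nabla u|^2}{W_i}\de x.
\]
The same bound gives $\sum q_i\le C\,\CD(u;\Omega_\CB)$. In view of \eqref{eq:CS}, it suffices to prove that $\sum p_i\le C\sum q_i$.

Define a matrix $T$ by $T_{il}=(r_l/r_i)^{\kappa/2}$ if $i<l$ and $2B_i\cap2B_l\ne\varnothing$, and $T_{il}=0$ otherwise. On $2B_i\cap2B_l$ we have $r(x)\le r_l$, so that $W_i^{-1}\le T_{il}$ there when $i<l$. Use Lemma \ref{lem:shell} with Lemma \ref{lem:sparse}(b), and then \eqref{eq:G} with \eqref{eq:CS}. This gives
\begin{equation}\label{eq:recursion}
p_i\le C\int_{P_i}\frac{|\nabla u_i|^2}{W_i}\de x\le C_1\Big(q_i+\sum_lT_{il}p_l\Big).
\end{equation}
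Lemma \ref{lem:sparse}(a), with $x=x_l$ and $t=r_l$, shows that $\sum_iT_{il}^{1/2}\le C_2$ for every $l$. Neither $C_1$ nor $C_2$ depends on $K$. In particular the norm of $T$ on $\ell^1$ is at most $C_2$. Every non-zero product $T_{i_0i_1}\cdots T_{i_{m-1}i_m}$ equals $(r_{i_m}/r_{i_0})^{\kappa/2}$. We bound its square root once by Lemma \ref{lem:sparse}(c), and sum the remaining square root over $i_0,\dots,i_{m-1}$. We obtain
\[
\|T^m\|_{\ell^1\to\ell^1}\le C_2^m\Big(\frac{4m+1}K\Big)^{\kappa/4}.
\]
Choose $K$ so that $C_1^m\|T^m\|_{\ell^1\to\ell^1}\le1/2$. Iterating \eqref{eq:recursion} $m$ times gives $\sum p_i\le C\sum q_i+\frac12\sum p_i$. The sums are finite, so \eqref{eq:Gbound} follows.

\smallskip
\noindent\textbf{Step 3}: The boundary values.
We first show that
\begin{equation}\label{eq:wi}
\int_{\del\Omega_\CB}w_i^2\de A\le Cr_i^\alpha\int_{2B_i}G^2\de x.
\end{equation}
Let $\gamma$ be the area measure on $\del\Omega_\CB\cap2B_i$, which is a subset of $P_i$. By (A3) and (A0), $\gamma(B(x,s))\le Cs^{d-1}$ for $s\le2r_i$, and therefore $[\gamma]\le C$.

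We may assume that $P_i$ contains a point $x$. Put $\theta=r_i^{1-\alpha}$ and $p=x+8r_ie_i$. Then $6r_i\le|p-x_i|\le10r_i$. So $B(p,\theta r_i)$ is disjoint from $B_i$, and $w_i$ is supported in $\{4r_i\le|\cdot-\,p|\le12r_i\}$. Let $B_l$ be a neighbour of $B_i$ with $l<i$. Using (A2) and $|x_i-x_l|+2r_i\ge|x-x_l|\ge r_l$, we find
\begin{align*}
|p-x_l|^2&=|x-x_l|^2+16r_i\,e_i\cdot(x-x_l)+64r_i^2\\
&\ge r_l^2+16r_i\big(\theta|x_i-x_l|+2r_i\big)\\
&\ge r_l^2+16\theta r_ir_l\ \ge\ (r_l+\theta r_i)^2.
\end{align*}
Hence $B(p,\theta r_i)\subset Y_i$. Lemma \ref{lem:inversion} gives $\int w_i^2\de\gamma\le Cr_i^\alpha\CD(w_i;P_i)$. Since $|\nabla w_i|\le2G$ on $P_i$ by \eqref{eq:G}, this proves \eqref{eq:wi}.

By the Cauchy--Schwarz inequality and Lemma \ref{lem:sparse}(a),
\[
(u-Ju)^2\le CR^{\alpha/2}\sum_ir_i^{-\alpha/2}w_i^2.
\]
With \eqref{eq:wi} and Lemma \ref{lem:sparse}(a) once more,
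\[
\int_{\del\Omega_\CB}(u-Ju)^2\de A\le CR^{\alpha/2}\sum_ir_i^{\alpha/2}\int_{2B_i}G^2\de x\le CR^\alpha\int_\Omega G^2\de x.
\]
The second estimate now follows from \eqref{eq:Gbound}.
\end{proof}

\subsection{Convergence of the spectrum}\label{sec:spectral}
We now work under the hypotheses of Theorem \ref{thm:det}, and write $R_n$, $F_n$ and $J_n$ for the objects attached to $\CB_n$. Since $\Omega$ is bounded and Lipschitz, (A3) shows that $[\gamma_n]\le C$ and $\sum r_i^{d-1}\le Cb_n$. By (A0),
\[
|F_n|\le Cb_nR_n\le CR_n^{1-\alpha}\to0.
\]

\begin{lemma}\label{lem:compact}
Let $v_n\in\Lip(\overline\Omega)$ be such that $\CD(v_n;\Omega_n)+\int v_n^2\de\gamma_n$ is bounded. Then there is $U\in\RH^1(\Omega)$ such that, along a subsequence,
\[
\one_{\Omega_n}\nabla v_n\to\nabla U\ \text{ weakly in }\RL^2(\Omega),\qquad\int(v_n-U)^2\de\gamma_n\to0.
\]
If the sets $\Omega_n$ are Lipschitz, the same holds for $v_n\in\RH^1(\Omega_n)$.
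\end{lemma}
\begin{proof}
Let $V_n=J_nv_n$. By Proposition \ref{prop:fill}, $\CD(V_n;\Omega)$ is bounded and $\int(v_n-V_n)^2\de\gamma_n\to0$. By the Poincar\'e inequality, $V_n-(V_n)_\Omega$ is bounded in $\RH^1(\Omega)$, hence in $\RL^2(\gamma_n)$. As $V_n$ is bounded in $\RL^2(\gamma_n)$ and $\gamma_n(\overline\Omega)\to\gamma(\overline\Omega)>0$, the means $(V_n)_\Omega$ are bounded too. So a subsequence of $V_n$ has a weak limit $U$ in $\RH^1(\Omega)$, and Lemma \ref{lem:measure} gives $\int(V_n-U)^2\de\gamma_n\to0$.

The fields $\one_{\Omega_n}\nabla v_n-\nabla V_n$ are bounded in $\RL^2(\Omega)$ and vanish outside $F_n$, so they tend weakly to zero. The last assertion follows from the density of Lipschitz functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Let $E\subset\Lip(\overline\Omega)$ be a $(k+1)$-dimensional space on which $\int u^2\de\gamma$ is positive definite. On $E$ the forms $\int u^2\de\gamma_n$ converge to this form, and $\CD(u;\Omega_n)\le\CD(u;\Omega)$. Using $E$ in \eqref{eq:minmax} and then optimising over $E$ gives
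\[
\limsup b_n\sigma_k(\Omega_n)\le\lambda_k(\gamma).
\]

For the reverse inequality, pass to a subsequence along which $b_n\sigma_k(\Omega_n)$ tends to its lower limit $\lambda$. Choose Lipschitz functions $v_0^n,\dots,v_k^n$, orthonormal in $\RL^2(\gamma_n)$, such that
\[
\CD\Big(\sum_ja_jv_j^n;\Omega_n\Big)\le(\lambda+o(1))|a|^2\qquad\text{for all }a\in\R^{k+1}.
\]
Lemma \ref{lem:compact} provides limits $U_0,\dots,U_k$. By Lemma \ref{lem:measure} and polarisation, they are orthonormal in $\RL^2(\gamma)$. By weak lower semicontinuity, $\CD(\sum a_jU_j;\Omega)\le\lambda|a|^2$. Hence $\lambda_k(\gamma)\le\lambda$, and the eigenvalues converge.

Finally, apply Lemma \ref{lem:compact} to all the eigenfunctions $u_k^n$, using a diagonal subsequence. The limits $U_k$ are orthonormal in $\RL^2(\gamma)$, and
\[
\CD(U_k;\Omega)\le\lim\CD(u_k^n;\Omega_n)=\lambda_k(\gamma).
\]
By induction on $k$ and the variational principle, equality holds and $U_k$ is an eigenfunction for $\lambda_k(\gamma)$. The norms of $\one_{\Omega_n}\nabla u_k^n$ thus converge to that of $\nabla U_k$, so the weak convergence is strong.
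\end{proof}

\section{\bf Random perforations}\label{sec:random}

From now on $\alpha=1/(d+1)$ and $m=9d+6$. Fix a ball $D$ centred at the origin which contains $\lambda^{-1}\overline\Omega$ for all $\lambda\in[1/2,1]$. Constants may depend on $d$ and $D$.

\subsection{Admissibility of Poisson families}
Let $\xi$ be a finite measure on $(0,R]$ with $\int r^{d-1}\de\xi\le\beta$, and put $v=\int r^d\de\xi$. Let $\Pi=\{(x_i,r_i)\}$ be a Poisson process on $D\times(0,R]$ of intensity $\mathrm dx\otimes\xi$. For $\lambda,\tau\in[1/2,1]$, let $\CB_{\lambda,\tau}$ consist of those balls $B(\lambda x_i,\lambda\tau r_i)$ whose doubles lie in $\Omega$. These two parameters will let $\eps$ vary continuously.

\begin{lemma}\label{lem:poisson}
There are constants $M\ge1$ and $C$ with the following property. If $b=M(1+\beta)$ satisfies $bR^\alpha\le1$, then outside an event of probability at most $C(1+\beta)^dv$, all the families $\CB_{\lambda,\tau}$ are $b$-admissible.
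\end{lemma}
\begin{proof}
Note that $R\le1$ and that (A0) holds. Conditions (A1)--(A3) pass to subfamilies. Dilation by $\lambda$ preserves (A1) and (A2), and costs a factor $\lambda^{-2\alpha}\le2$ in (A3). It is therefore enough to show that, for all $\tau$, the full family $\{B(x_i,\tau r_i)\}$ satisfies (A1) and (A2), and satisfies (A3) for $s\le2$ with $b/2$ in place of $b$.

\smallskip
\noindent\textbf{Step 1}: Conditions (A1) and (A2).
Suppose that one of them fails. Then $\Pi$ contains distinct points $(x_0,r_0),\dots,(x_q,r_q)$, with $1\le q\le d$ and $r_0\le\dots\le r_q$, such that for some $\tau\in[1/2,1]$,
\begin{equation}\label{eq:tuple}
\big||x_l-x_0|-\tau r_l\big|\le2r_0\qquad\text{for }1\le l\le q.
\end{equation}
If $q<d$, we may also require that the convex hull of the unit vectors $n_l=(x_0-x_l)/|x_0-x_l|$ is within distance $r_0^{1-\alpha}$ of the origin. Indeed, otherwise the direction of its closest point to the origin satisfies (A2).

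Fix $x_0$ and the radii. Up to replacing $2r_0$ by $3r_0$, we may restrict $\tau$ to a net of mesh $r_0/r_q$. So the set of $(x_1,\dots,x_q)$ which satisfy \eqref{eq:tuple} for some $\tau$ has measure at most
\[
C\,\frac{r_q}{r_0}\prod_{l=1}^qr_0r_l^{d-1}=C\,r_qr_0^{q-1}\prod_{l=1}^qr_l^{d-1}.
\]
This set is defined by the distances $|x_l-x_0|$ alone. On it, the directions $n_l$ are therefore independent and uniformly distributed. If $q<d$, one of them must lie within $qr_0^{1-\alpha}$ of the linear span of the others. The proportion of such directions is at most $Cr_0^{(1-\alpha)(d-q+1)}\le Cr_0^{d-q}$.

For every $q\le d$, the bad positions thus have measure at most $Cr_q\prod_{l=0}^qr_l^{d-1}$. Integrate over $x_0\in D$ and over the radii. By \eqref{eq:mecke}, the expected number of bad tuples is at most $C\sum_{q=1}^d\beta^qv\le C(1+\beta)^dv$.

\smallskip
\noindent\textbf{Step 2}: Condition (A3).
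Consider triples $(s,x,\tau)$, where $s=2^{-j}\le1$, $x\in s\Z^d$, and $\tau$ belongs to a fixed net of mesh $s$ in $[1/2,1]$. Put $T=\frac b2s^{d-1+2\alpha}$. Let $y_i=\min\{1,r_i^{d-1}/T\}$ if $\del B(x_i,\tau r_i)$ meets $B(x,(3+\sqrt d)s)$, and $y_i=0$ otherwise. Put $Z=\sum y_i$. Call the triple \emph{bad} if this sum remains at least $1$ whenever at most $m$ terms are deleted.

If the required form of (A3) fails for a ball of radius in $(s,2s]$, then rounding its centre and the parameter $\tau$ produces a bad triple. For each $s$, at most $Cs^{-d-1}$ triples can have $Z\ne0$.

The centres of the spheres of radius $\tau r$ which meet $B(x,(3+\sqrt d)s)$ form a set of measure at most $Cs\max(s,r)^{d-1}$. Separating $r\le s$ from $r>s$, and using $\beta\le b/M\le R^{-\alpha}/M$ and $\alpha\le1/3$, we get
\[
\E Z\le C\beta\frac{s^d}T+C\beta s\one_{\{s\le R\}}\le\frac CM\big(s^{1-2\alpha}+s^{1-\alpha}\big)\le\frac12s^{1/3},
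\]
once $M$ is fixed large enough. Since $r^{2d-2}\le r^d$ and $T\ge s^d/2$, Chebyshev's inequality gives
\[
\Prob(Z\ge1)\le4\operatorname{Var}Z\le4|D|\,T^{-2}v\le Cs^{-2d}v.
\]
If the triple is bad, then summing over one index at a time shows that
\[
\sum_{i_1,\dots,i_m\text{ distinct}}y_{i_1}\cdots y_{i_m}\,\one_{\{Z-y_{i_1}-\dots-y_{i_m}\ge1\}}\ge1.
\]
By \eqref{eq:mecke}, the left side has expectation $(\E Z)^m\,\Prob(Z\ge1)\le Cs^{d+2}v$. So the probability that some triple is bad is at most $C\sum_ss^{-d-1}s^{d+2}v\le Cv$.
\end{proof}

We also need to know that little area is hidden by overlaps. Let
\[
Y=\sum r_i^{d-1},
\]
where the sum is over the ordered pairs $i\ne l$ such that $r_i\le r_l$ and $|x_i-x_l|\le2r_l$. When two balls meet, each covers a part of the other's boundary whose area is at most that of the smaller sphere. So, for all $\lambda$ and $\tau$, the total area of the parts of spheres of $\CB_{\lambda,\tau}$ which are covered by other balls is at most $CY$. By \eqref{eq:mecke},
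\begin{equation}\label{eq:hidden}
\E Y\le C\beta v.
\end{equation}

\subsection{The critical regime}

\begin{proof}[Proof of Theorem \ref{thm:critical}{\rm(i)}]
Put $\eps_j=2^{-j}$ and $\delta_j=\eps_j^{d/(d-1)}$. The points $(x_i,r_i)=(\eps_jz_i,\delta_j\rho_i)$ with $x_i\in D$ form a Poisson process $\Pi_j$ of intensity $\mathrm dx\otimes\xi_j$, where $\xi_j$ is $\delta_j^{1-d}$ times the law of $\delta_j\rho$. For $\eps=\lambda\eps_j$ with $\lambda\in[1/2,1]$, the holes of $\Omega^\eps$ are the family $\CB_{\lambda,\tau}$ built from $\Pi_j$, with $\tau=\lambda^{1/(d-1)}$.

We have $\int r^{d-1}\de\xi_j=\beta$. Summing two geometric series, according to whether $\delta_j\rho\le1$ or not, gives
\begin{equation}\label{eq:summable}
\sum_j\int\min(r,1)^d\de\xi_j=\E\sum_j\delta_j^{1-d}\min(\delta_j\rho,1)^d\le C\,\E\rho^{d-1}<\infty.
\end{equation}
In particular $\sum_j\xi_j((\eta,\infty))<\infty$ for every $\eta>0$. By the Borel--Cantelli lemma, the largest radius in $\Pi_j$ tends to zero almost surely.

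Let $b=M(1+\beta)$ and $R=b^{-1/\alpha}$. Apply Lemma \ref{lem:poisson} and \eqref{eq:hidden} to the restriction of $\xi_j$ to $(0,R]$. The corresponding numbers $v$ are summable by \eqref{eq:summable}. So, almost surely, the holes of $\Omega^\eps$ form a $b$-admissible family for all small $\eps$, and the hidden area tends to zero.

If $Q$ is a box with a vertex at the origin, then $\sum_{\eps z_i\in Q}\rho_i^{d-1}$ is a compound Poisson process in the variable $\eps^{-d}$. The strong law of large numbers, applied to countably many such boxes, shows that almost surely
\[
\sum_i\eps^d\rho_i^{d-1}\phi(\eps z_i)\to\beta\int\phi\de x\qquad\text{for all }\phi\in C_c(\R^d).
\]
The $i$-th sphere has area $A_d\eps^d\rho_i^{d-1}$. The radii tend to zero uniformly, so the condition $2B\subset\Omega$ only affects centres in a shrinking neighbourhood of the null set $\del\Omega$. Since the hidden area vanishes in the limit, almost surely
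\begin{equation}\label{eq:weak}
\mathrm dA|_{\del\Omega^\eps}\to\mathrm dA|_{\del\Omega}+A_d\beta\,\mathrm dx|_\Omega\qquad\text{weakly}.
\end{equation}
On this event of full probability, Theorem \ref{thm:det} applies with $b_n=b$ along every sequence of values of $\eps$ tending to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}{\rm(ii)}]
Choose $\psi_0,\dots,\psi_k\in C_c^\infty(\R^d)$ with disjoint supports, none of which vanishes identically on $\del\Omega$. By \eqref{eq:minmax}, it suffices to show that the Rayleigh quotient of each $\phi=\psi_j^2$ tends to zero in probability.

Fix a large $T$ and put $\beta_T=\E\rho^{d-1}\one_{\{\rho\le T\}}$. Call a ball \emph{small} if $\rho_i\le T$. Let $V\supset\Omega^\eps$ be the result of perforating $\Omega$ by the other balls only. The small balls are independent of $V$. Conditionally on $V$, the sum of $\int_{\del B\cap V}\phi^2\de A$ over all small balls $B$ has mean $A_d\beta_TI$, where $I=\int_V\phi^2\de x$, and variance at most $C_T\eps^d$.

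The small spheres which meet $\Omega$ but are not used in the perforation have expected total area $o(1)$. By \eqref{eq:hidden}, so do the parts of small spheres which are covered by other small balls. Hence, with probability tending to $1$,
\[
\int_{\del\Omega^\eps}\phi^2\de A\ge\frac12\int_{\del\Omega}\phi^2\de A+A_d\beta_TI\ge c\,(\beta_TI)^{1/2}.
\]
On the other hand $|\nabla\phi|^2\le C\phi$, so that $\CD(\phi;\Omega^\eps)\le C\int_V\phi\de x\le CI^{1/2}$. The Rayleigh quotient is then at most $C\beta_T^{-1/2}$, with $C$ independent of $T$. This proves the claim, because $\beta_T\to\infty$ as $T\to\infty$.
\end{proof}

\subsection{Holes with large total area}\label{sec:large}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Realise all the processes on one probability space. It suffices to show that every subsequence has a further subsequence along which the convergence is almost sure. We may therefore assume that
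\[
\sum_n(1+\beta_n)^{d+1}R_n<\infty.
\]
Put $b_n=M(1+\beta_n)$. Then $b_nR_n^\alpha\to0$, and $\int r^d\de\xi_n\le\beta_nR_n$. By Lemma \ref{lem:poisson} and \eqref{eq:hidden}, almost surely the holes are $b_n$-admissible for large $n$, and the hidden area tends to zero.

For $\phi\in C(\overline D)$, the sum $\sum_{x_i\in D}r_i^{d-1}\phi(x_i)$ has mean $\beta_n\int_D\phi\de x$ and variance at most $C_\phi\beta_nR_n$, which is summable. Using a countable dense set of functions $\phi$ and arguing as for \eqref{eq:weak}, we find that almost surely
\[
b_n^{-1}\big(\mathrm dA|_{\del\Omega_n}-\mathrm dA|_{\del\Omega}-A_d\beta_n\,\mathrm dx|_\Omega\big)\to0\qquad\text{weakly}.
\]
Thus Theorem \ref{thm:det} applies. If $\beta_n\to\beta<\infty$, the limit measure has eigenvalues $M(1+\beta)\Sigma_{k,\beta}$. If $\beta_n\to\infty$, it is $(A_d/M)\,\mathrm dx|_\Omega$, with eigenvalues $M\mu_k/A_d$. This proves both limits.

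We turn to sharpness. Choose $a>1$ such that $a\sqrt{1-d^{-2}}<1$, and a regular simplex of circumradius $a$ centred at the origin. Its facets have circumradius $a\sqrt{1-d^{-2}}$. The unit balls around its $d+1$ vertices therefore cover its boundary, while their closures miss the origin. Both properties persist if the centres of the balls move by less than some $\eta>0$.

Suppose that all radii equal $R=R_n$, so that the centres have intensity $\beta_nR^{1-d}$. Place at least $cR^{-d}$ disjoint cubes of side $10R$ in $\Omega$. At the centre of each, put a copy of the simplex scaled by $R$. Consider the event that a given cube contains exactly $d+1$ centres, one within $\eta R$ of each vertex. As $\beta_nR$ is bounded, its probability is at least $c(\beta_nR)^{d+1}$.

On this event the holes enclose a cavity. Some Lipschitz function equals $1$ on the cavity and $0$ on the rest of $\Omega_n$, so that $\sigma_1(\Omega_n)=0$. The events for different cubes are independent, and hence
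\[
\Prob\big(\sigma_1(\Omega_n)=0\big)\ge1-\exp\big(-c\beta_n^{d+1}R_n\big).\qedhere
\]
\end{proof}

\subsection{Cubic holes}

\begin{proof}[Proof of Proposition \ref{prop:cubes}]
Let $r=\eps^{d/(d-1)}$, so that the centres have intensity $r^{1-d}$. Fix $\eta\in(0,1)$ and place at least $cr^{-d}$ disjoint axis-parallel boxes of side $10r$ in $\Omega$. Call a box \emph{pinched} if it contains exactly two centres $x$ and $x'$, with $x$ within distance $r$ of its midpoint and
\[
x'-x\in(0,r/2)^{d-1}\times(r,r+\eta r^2).
\]
The boxes are pinched independently, each with probability at least
\[
c\,r^{2-2d}\cdot r^d\cdot\eta r^{d+1}=c\eta r^3.
\]

In a pinched box, two holes face each other across a gap of width at most $\eta r^2$, over a $(d-1)$-dimensional cube of side $r/2$. Take a fixed bump function of the first $d-1$ variables, rescaled to this cube. Multiply it by a cutoff in the last variable which equals $1$ on the gap and drops to $0$ inside the two holes. The resulting function has energy at most $C\eta r^{d-1}$ in $\Omega^\eps$, and the integral of its square over $\del\Omega^\eps$ is at least $cr^{d-1}$.

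Hence $\sigma_k(\Omega^\eps)\le C\eta$ as soon as $k+1$ boxes are pinched. The number of pinched boxes is binomial, with mean at least $c\eta r^{3-d}$. The probability that it exceeds $k$ tends to $1$ if $d\ge4$, and stays bounded away from $0$ if $d=3$. Since $\eta$ is arbitrary, the proposition follows.
\end{proof}

\end{document}
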